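\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Coex}[Thm]{Counterexample}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cU{\mathcal{U}}
\def\pa{\partial}
\def\vare{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bistable fronts around a rough obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bistable reaction-diffusion equations outside a compact obstacle in $\R^n$.
A front invades the whole exterior if the stationary problem has only the constant solution.
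Bouhours showed that this Liouville property survives $C^{2,\alpha}$-perturbations of the obstacle and asked for the optimal regularity.
We answer this question.
The property survives deformations which are small in the Lipschitz norm, and no weaker modulus of continuity suffices.
If the deformations are bounded in $C^{0,\alpha}$ and their inverses in $C^{0,\beta}$, the threshold is the curve $\beta(n\alpha+1)=n-2+1/\alpha$.
For Lipschitz deformations, we determine all admissible moduli of continuity of the inverse.
We also prove the Liouville property for spirallike obstacles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq2$, let $K\subset\R^n$ be a compact set, the obstacle, and let $\Omega:=\R^n\setminus K$.
We look for functions $u:\Omega\to[0,1]$ with
\begin{align}\label{eq:main}
\begin{cases}
\Delta u+f(u)=0&\text{ in }\Omega\,,\\
\pa_\nu u=0&\text{ on }\pa K\,,\\
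u(x)\to1&\text{ for }|x|\to\infty\,.
\end{cases}
\end{align}
The nonlinearity $f\in C^{1,1}([0,1])$ is fixed throughout and satisfies
\begin{align}\label{eq:f}
f(0)=f(1)=0\,,\qquad f'(0)<0\,,\qquad f'(1)<0
\end{align}
as well as
\begin{align}\label{eq:W}
W(u):=\int_u^1f(v)\,dv>0\qquad\text{ for }u\in[0,1)\,.
\end{align}
An example is $f(u)=u(1-u)(u-\theta)$ with $\theta\in(0,1/2)$.
Since we allow rough obstacles, solutions are understood in the weak sense, that is, $u\in H^1(\Omega\cap B_R)$ for all $R>0$ and
\begin{align}\label{eq:weak}
\int_\Omega\langle\nabla u,\nabla\phi\rangle\,dx=\int_\Omega f(u)\phi\,dx
\end{align}
for all $\phi\in H^1(\Omega)$ with bounded support.
We say that $K$ has the \emph{Liouville property} if $u\equiv1$ is the only solution.
We call $K$ \emph{smooth} if it is the closure of a non-empty open set with smooth boundary and $\Omega$ is connected.
In this case, $\nu$ is the unit normal pointing out of $K$.

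\medskip

Problem~\eqref{eq:main} goes back to Berestycki, Hamel and Matano~\cite{BHM09}.
They constructed an entire solution of $\pa_tu=\Delta u+f(u)$ which approaches a smooth obstacle as a planar front and converges locally to a solution of~\eqref{eq:main} for $t\to\infty$.
The Liouville property thus guarantees that the front leaves no region uninvaded.
They proved it for star-shaped and for directionally convex obstacles, see~\cite[Thms.~6.1 and~6.4]{BHM09}, and showed that it fails for an annulus with a narrow opening.
Guo, Hamel and Sheng~\cite{GHS20} obtained it for suitable dilations of smooth obstacles.
Related results are known for nonlocal diffusion~\cite{BCHV19}, for perforated walls~\cite{BHM24} and for monotone systems~\cite{YS26}.

In~\cite{Bouhours15}, Bouhours studied perturbations of the obstacles from~\cite{BHM09}.
She proved that the Liouville property persists if the perturbation is small in $C^{2,\alpha}$, and that it can be lost if the perturbation is only small in $C^0$.
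She left it as an open problem to find the optimal space of regularity.

\medskip

We solve this problem with tools from the theory of Neumann problems on irregular domains.
Arrieta and Carvalho~\cite{AC04} showed that the behaviour of the Neumann spectrum under a perturbation of the domain is governed by a mixed eigenvalue of a thin collar around the boundary.
Smith and Stegenga~\cite{SS90} and Haj{\l}asz and Koskela~\cite{HK98} proved Poincar\'e inequalities on $s$-John domains by comparing averages along chains.
The exponent
\begin{align}\label{eq:s}
s:=\frac{n+1}{n-1}\,,
\end{align}
which will appear below, is known as a threshold from their work.
In the opposite direction, Matano~\cite{Matano79} found stable non-constant solutions on domains with a thin neck.
We bound the eigenvalue of the collar in terms of the distortion of distances, and we construct necks which match these bounds.

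\medskip

To describe the results, we call a continuous, concave, increasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ a \emph{modulus}.
For $\Phi:\R^n\to\R^n$, we set
$$[\Phi]_\omega:=\sup_{0<|x-y|\leq1}\frac{|\Phi(x)-\Phi(y)|}{\omega(|x-y|)}
\qquad\text{ and }\qquad
\Vert\Phi\Vert_\omega:=\sup_{\R^n}|\Phi|+[\Phi]_\omega\,.$$
For $\omega(t)=t^\alpha$ with $\alpha\in(0,1]$, we write $[\Phi]_\alpha$ and $\Vert\Phi\Vert_\alpha$.
Note that $[\Phi]_1$ is the Lipschitz constant.
Let $K$ be any smooth obstacle with the Liouville property.
A pair $(\omega_1,\omega_2)$ of moduli is \emph{admissible} if, for every $M\geq1$, there exists $\delta>0$ so that $\Phi(K)$ has the Liouville property for all homeomorphisms $\Phi$ of $\R^n$ with
\begin{align}\label{eq:class}
[\Phi]_{\omega_1}\leq M\,,\qquad[\Phi^{-1}]_{\omega_2}\leq M
\qquad\text{ and }\qquad\sup_{\R^n}|\Phi-\id|<\delta\,.
\end{align}

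In Section~\ref{sec:away}, we show that solutions for a perturbed obstacle are close to $1$ outside a thin collar.
This step needs no regularity.
In Section~\ref{sec:poincare}, we prove two Poincar\'e inequalities on the deformed collar.
The first one holds for $[\Phi]_\alpha,[\Phi^{-1}]_\beta\leq M$ provided that
\begin{align}\label{eq:gamma}
\gamma(\alpha,\beta):=1+n\alpha-\frac1\beta\left(n-2+\frac1\alpha\right)
\end{align}
is positive.
The second one covers the end point $(\alpha,\beta)=(1,1/s)$ of the curve $\{\gamma=0\}$.
In Section~\ref{sec:persistence}, we deduce the Liouville property for the deformed obstacles.

\medskip

In Section~\ref{sec:blocking}, we show that these conditions are sharp.
We carve a small flask into an arbitrary smooth obstacle, and the front cannot enter it.
At the end point, the neck of the flask is straight.
For $\gamma<0$, it approximates a fractal curve.
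In Section~\ref{sec:spiral}, we enlarge the supply of obstacles to which the results apply.
We prove the Liouville property for spirallike obstacles, which may have channels winding arbitrarily often around the origin.

\medskip

In Section~\ref{sec:optimal}, we collect the answer to Bouhours' question in Theorems~\ref{thm:main1} and~\ref{thm:main2}.
Smallness of $\Vert\Phi-\id\Vert_\omega$ preserves the Liouville property if and only if $\omega(t)=O(t)$.
Hence, the optimal space is $C^{0,1}$.
If the inverse is controlled as well, one can go further.
The pair $(t,\omega)$ is admissible if and only if $\omega(t)=o(t^{1/s})$.
The pair $(t^\alpha,t^\beta)$ is admissible for $\gamma>0$ and not admissible for $\gamma<0$.
None of these thresholds depends on $K$ or $f$.
We do not decide the borderline case $\gamma=0$ with $\alpha<1$.

\section{Estimates away from the obstacle}\label{sec:away}

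We reduce the Liouville property to a linear inequality near the boundary.
Set $L:=\max_{[0,1]}|f'|$ and fix $\eta\in(0,1)$ with $f'<0$ on $[1-\eta,1]$.
Then $f>0$ on $[1-\eta,1)$.
By interior regularity, see~\cite{GT}, every solution of~\eqref{eq:main} lies in $C^2(\Omega)$.

Let $w:[0,\infty)\to[0,1)$ solve $w'=\sqrt{2W(w)}$ with $w(0)=0$.
By~\eqref{eq:f} and~\eqref{eq:W}, we have $w'>0$ and $w''+f(w)=0$, and $1-w$ decays exponentially.
The next lemma is the sliding argument of~\cite{BHM09}, which we include for completeness.

\begin{Lemma}[see Berestycki--Hamel--Matano~{\cite[Section~6]{BHM09}}]\label{lem:far}
Let $K\subset B_R$ be compact and let $u$ be a solution of~\eqref{eq:main}.
Then $u(x)\geq w(|x|-R)$ for $|x|\geq R$.
\end{Lemma}

\begin{proof}
The strong maximum principle yields $u>0$ on $\{|x|\geq R\}$.
Choose $R_1>R$ with $u\geq1-\eta$ on $\{|x|\geq R_1\}$.
For $\rho\geq R$, set $w_\rho(x):=w((|x|-\rho)_+)$.
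Then
\begin{align}\label{eq:sub}
\Delta(w_\rho-u)>f(u)-f(w_\rho)\qquad\text{ on }\{|x|>\rho\}\,.
\end{align}
Suppose that $w_\rho\leq u$ on $A:=\{R\leq|x|\leq R_1\}$.
Then $w_\rho\leq u$ on $\{|x|\geq R\}$.
Otherwise, $w_\rho-u$ has a positive maximum at a point where $1-\eta\leq u<w_\rho$, which contradicts~\eqref{eq:sub}.
By~\eqref{eq:sub} and $u>0$, the two functions cannot touch either, so that $w_\rho<u$ on $A$.
Hence, the set of all $\rho\in[R,R_1]$ with $w_\rho\leq u$ on $A$ is both open and closed in $[R,R_1]$.
It contains $R_1$ and therefore also $R$.
\end{proof}

For a smooth obstacle $K$, we define
$$d(x):=\dist(x,K)\qquad\text{ and }\qquad\cU_r:=\{x\in\R^n\,|\,\dist(x,\pa K)<r\}\,.$$
A compact set $K'$ is a \emph{$\delta$-perturbation} of $K$ if $K'\setminus\cU_\delta=K\setminus\cU_\delta$.
We always write $\Omega':=\R^n\setminus K'$.
If $\Phi$ is a homeomorphism of $\R^n$ with $\sup|\Phi-\id|<\delta$, then $\Phi(K)$ is a $\delta$-perturbation.
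Indeed, if $y$ lies in exactly one of the sets $K$ and $\Phi(K)$, the segment from $y$ to $\Phi^{-1}(y)$ meets $\pa K$.

\begin{Lemma}\label{lem:outside}
Let $K$ be a smooth obstacle with the Liouville property and let $r>0$.
Then there exists $\delta\in(0,r/2)$ such that every solution of~\eqref{eq:main} for a $\delta$-perturbation of $K$ satisfies $u>1-\eta$ on $\{d\geq r/2\}$.
\end{Lemma}

\begin{proof}
Assume that there are $\delta_k\to0$, solutions $u_k$ on the complements $\Omega_k$ of $\delta_k$-perturbations, and points $x_k$ with $d(x_k)\geq r/2$ and $u_k(x_k)\leq1-\eta$.
By Lemma~\ref{lem:far}, the points $x_k$ are bounded.
By interior estimates, a subsequence of $(u_k)$ converges in $C^1_{\mathrm{loc}}(\Omega)$ to a function $u:\Omega\to[0,1]$ with $u\not\equiv1$.
Again by Lemma~\ref{lem:far}, $u(x)\to1$ for $|x|\to\infty$.

We test the equation for $u_k$ with $\zeta^2u_k$, where $\zeta\in C_c^\infty(\R^n)$, and obtain
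$$\int_{\Omega_k\cap B_R}|\nabla u_k|^2\,dx\leq C(R)$$
for all $R>0$.
In particular, $u\in H^1(\Omega\cap B_R)$.
Let $\phi\in C_c^\infty(\R^n)$ and $\delta_k<\rho<1$.
Since $\Omega_k\setminus\cU_\rho=\Omega\setminus\cU_\rho$, equation~\eqref{eq:weak} and Cauchy--Schwarz imply
$$\left|\int_{\Omega\setminus\cU_\rho}\big(\langle\nabla u_k,\nabla\phi\rangle-f(u_k)\phi\big)\,dx\right|
\leq C\int_{\Omega_k\cap\cU_\rho}(|\nabla u_k|+1)\,dx\leq C|\cU_\rho|^{1/2}\,,$$
where $C$ is independent of $k$ and $\rho$.
We let $k\to\infty$ and then $\rho\to0$ to see that $u$ satisfies~\eqref{eq:weak} for $\phi$.
As $K$ is smooth, such functions are dense in $H^1(\Omega)$.
Thus, $u$ solves~\eqref{eq:main}, which contradicts the Liouville property of $K$.
\end{proof}

\begin{Prop}\label{prop:criterion}
Let $K$, $r$ and $\delta$ be as in Lemma~\ref{lem:outside}.
Let $K'$ be a $\delta$-perturbation of $K$ without the Liouville property.
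Then there exists a locally Lipschitz function $\phi\in H^1(\Omega')$, $\phi\not\equiv0$, which vanishes on $\{d\geq r/2\}$ and satisfies
\begin{align}\label{eq:reverse}
\int_{\Omega'}|\nabla\phi|^2\,dx\leq L\int_{\Omega'}\phi^2\,dx\,.
\end{align}
\end{Prop}

\begin{proof}
Let $u\not\equiv1$ be a solution on $\Omega'$.
For $\vare\in(0,\eta]$, the function $\phi_\vare:=(1-\vare-u)_+$ has bounded support, and~\eqref{eq:weak} yields
\begin{align}\label{eq:test}
\int_{\Omega'}|\nabla\phi_\vare|^2\,dx=-\int_{\Omega'}f(u)\phi_\vare\,dx\,.
\end{align}
If $u\geq1-\eta$ on $\Omega'$, then $f(u)>0$ on $\{\phi_\vare>0\}$.
In this case,~\eqref{eq:test} implies $\phi_\vare\equiv0$ for all $\vare$, that is, $u\equiv1$.
Hence, $\phi:=\phi_\eta\not\equiv0$.
By Lemma~\ref{lem:outside}, $\phi$ vanishes on $\{d\geq r/2\}$.
On $\{\phi>0\}$, we have $f(u)\geq f(1-\eta)-L\phi\geq-L\phi$, so that~\eqref{eq:reverse} follows from~\eqref{eq:test}.
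\end{proof}

\section{Distance comparison and Poincar\'e inequalities}\label{sec:poincare}

In this section, $K$ is a smooth obstacle, $\Phi$ is a homeomorphism of $\R^n$ and $\Omega'=\Phi(\Omega)$.
Our aim is to rule out~\eqref{eq:reverse}.

We fix $r_0=r_0(K)\in(0,1/4]$ so that $(p,t)\mapsto p+t\nu(p)$ is a diffeomorphism from $\pa K\times(-4r_0,4r_0)$ onto $\cU_{4r_0}$ with Jacobian in $[1/2,2]$, and so that
\begin{align}\label{eq:volume}
|\cU_\tau\cap B_t(z)|\leq C(n)\tau t^{n-1}
\end{align}
for all $z\in\R^n$ and $0<\tau\leq t\leq4r_0$.
This is possible since $\pa K$ is a graph with slope at most one in every sufficiently small ball.
We have $d(p+t\nu(p))=t$ for $t\in[0,4r_0)$.
The average of a function $\phi$ over $B_\rho(y)$ is denoted by $\phi_{y,\rho}$.

We begin with a chain estimate of the kind used in~\cite{SS90,HK98}.
A set is $\rho$-separated if its points have mutual distance at least $\rho$.

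\begin{Lemma}\label{lem:chain}
Let $\Gamma$ be a continuous curve from $y$ to $y'$ whose $\rho$-separated subsets have at most $m$ elements.
Let $\phi$ be locally Lipschitz on the open $4\rho$-neighbourhood $T$ of $\Gamma$ and let $0<\theta\rho\leq\rho'\leq\rho$.
Then
$$|\phi_{y,\rho}-\phi_{y',\rho'}|^2\leq C(n,\theta)\,m\rho^{2-n}\int_T|\nabla\phi|^2\,dx\,.$$
\end{Lemma}

\begin{proof}
The open balls of radius $\rho$ around a maximal $\rho$-separated subset cover $\Gamma$.
Since $\Gamma$ is connected, this subset contains distinct points $y_1,\dots,y_k$ with $|y-y_1|<\rho$, $|y_i-y_{i+1}|<2\rho$ and $|y_k-y'|<\rho$.
Any two consecutive balls in the list
$$B_\rho(y),\,B_\rho(y_1),\,\dots,\,B_\rho(y_k),\,B_{\rho'}(y')$$
lie in a common ball $B_{3\rho}(y_i)$, and we need each $i$ at most twice.
The Poincar\'e inequality on these balls yields
$$|\phi_{y,\rho}-\phi_{y',\rho'}|\leq C(n,\theta)\rho^{1-n/2}\sum_{i=1}^k\Vert\nabla\phi\Vert_{L^2(B_{3\rho}(y_i))}\,.$$
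No point lies in more than $7^n$ of the balls $B_{3\rho}(y_i)$, and $k\leq m$.
The claim follows with Cauchy--Schwarz.
\end{proof}

\begin{Thm}\label{thm:holder}
Let $\alpha,\beta\in(0,1]$ with $\gamma=\gamma(\alpha,\beta)>0$ and let $[\Phi]_\alpha,[\Phi^{-1}]_\beta\leq M$, where $M\geq1$.
Let $r\in(0,r_0]$ and let $\phi\in H^1(\Omega')$ be locally Lipschitz with $\phi=0$ on $\Phi(\{d\geq r\})$.
Then
$$\int_{\Omega'}\phi^2\,dx\leq C(n,\alpha,\beta,M)\,r^\gamma\int_{\Omega'}|\nabla\phi|^2\,dx\,.$$
\end{Thm}

\begin{proof}
For $j\geq0$, set
$$t_j:=2^{1-j}r\qquad\text{ and }\qquad\rho_j:=\frac14\left(\frac{t_j}{2M}\right)^{1/\beta}.$$
The bound on $\Phi^{-1}$ implies
\begin{align}\label{eq:incl1}
B_{4\rho_j}(\Phi(z))\subset\Phi(B_{t_j/2}(z))
\end{align}
for all $z\in\R^n$.
Let $x=p+d(x)\nu(p)$ with $0<d(x)<r$ and let $y:=\Phi(x)$.
Set $y_j:=\Phi(x+t_j\nu(p))$ and
$$\Gamma_j:=\{\Phi(x+t\nu(p))\,|\,t_{j+1}\leq t\leq t_j\}\,.$$
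By~\eqref{eq:incl1} and the bound on $\Phi$, the $4\rho_j$-neighbourhood of $\Gamma_j$ is contained in
$$D_j(y):=\Omega'\cap B_{2Mt_j^\alpha}(y)\,.$$
The preimage of a $\rho_j$-separated subset of $\Gamma_j$ is a $(\rho_j/M)^{1/\alpha}$-separated subset of a segment of length $t_j/2$.
Since $\rho_j^{1/\alpha}\leq t_j$, it has at most $Ct_j\rho_j^{-1/\alpha}$ elements.

We have $\phi_{y_0,\rho_0}=0$ by~\eqref{eq:incl1}, and $\phi_{y_j,\rho_j}\to\phi(y)$ by continuity.
Lemma~\ref{lem:chain} yields
$$|\phi(y)|\leq C\sum_{j=0}^\infty\left(t_j\rho_j^{2-n-1/\alpha}\int_{D_j(y)}|\nabla\phi|^2\,dx\right)^{1/2}.$$
This estimate holds trivially at all other points of $\Omega'$.
By Fubini's theorem and~\eqref{eq:gamma}, the squared $L^2$-norm of the $j$-th summand is at most
$$Ct_j^{1+n\alpha}\rho_j^{2-n-1/\alpha}\int_{\Omega'}|\nabla\phi|^2\,dx\leq Ct_j^\gamma\int_{\Omega'}|\nabla\phi|^2\,dx\,.$$
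As $\gamma>0$, the triangle inequality in $L^2(\Omega')$ gives the claim.
\end{proof}

For $\gamma=0$, all scales contribute equally and the last series diverges.
A Lipschitz map, however, cannot give much volume to the points close to $\pa K$, and only these points need the small scales.
This allows us to reach the end point.

\begin{Thm}\label{thm:endpoint}
Let $r\in(0,r_0]$ and $\mu>0$.
Suppose that $[\Phi]_1\leq M$ and
\begin{align}\label{eq:ratio}
|\Phi(x)-\Phi(y)|\geq\mu|x-y|^s\qquad\text{ for }|x-y|\leq r\,,
\end{align}
where $s$ is given in~\eqref{eq:s}.
Let $\phi\in H^1(\Omega')$ be locally Lipschitz with $\phi=0$ on $\Phi(\{d\geq r\})$.
Then, for a constant $C_0=C_0(n)$,
$$\int_{\Omega'}\phi^2\,dx\leq C_0\frac{M^{n+1}}{\mu^{n-1}}\int_{\Omega'}|\nabla\phi|^2\,dx\,.$$
\end{Thm}

\begin{proof}
All constants in this proof depend only on $n$.
For $j\geq0$, set $t_j:=2^{1-j}r$ and $\rho_j:=\frac\mu4(t_j/4)^s$, as well as
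$$A_j:=\{t_{j+1}\leq d<t_j\}\qquad\text{ and }\qquad A_j^*:=\{t_j/4<d<2t_j\}\,.$$
We define a finite Borel measure on $\Omega$ by
$$e(E):=\int_{\Phi(E)}|\nabla\phi|^2\,dx\,.$$
Every point lies in at most three of the sets $A_j^*$, so that
\begin{align}\label{eq:overlap}
\sum_{j=0}^\infty e(A_j^*)\leq3e(\Omega)\,.
\end{align}
By~\eqref{eq:ratio}, the ball $B_{4\rho_j}(\Phi(z))$ does not meet $\Phi(\pa B_{t_j/4}(z))$.
Since it is connected,
\begin{align}\label{eq:incl2}
B_{4\rho_j}(\Phi(z))\subset\Phi(B_{t_j/4}(z))
\end{align}
for all $z\in\R^n$.
Furthermore, $\mu t^s\leq Mt$ for $t\leq r$.
With $s-1=2/(n-1)$, this implies
\begin{align}\label{eq:rho}
\rho_j\leq Mt_j\qquad\text{ and }\qquad\rho_j^2\leq M^2r^2\leq\frac{M^{n+1}}{\mu^{n-1}}\,.
\end{align}
The function $\phi$ vanishes outside the sets $\Phi(A_k)$, $k\geq1$.
On $\Phi(A_k)$, we split it into $\phi(y)-\phi_{y,\rho_k}$ and $\phi_{y,\rho_k}$ and estimate the two parts separately.

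\medskip

(i) Let $y\in\Phi(A_k)$ and $|h|<\rho_k$.
By~\eqref{eq:incl2}, the segment from $y$ to $y+h$ lies in $\Phi(A_k^*)$, and
$$|\phi(y)-\phi(y+h)|^2\leq\rho_k^2\int_0^1|\nabla\phi(y+\tau h)|^2\,d\tau\,.$$
We average over $h$, integrate over $y$ and use~\eqref{eq:overlap} and~\eqref{eq:rho} to obtain
\begin{align}\label{eq:part1}
\sum_{k=1}^\infty\int_{\Phi(A_k)}|\phi(y)-\phi_{y,\rho_k}|^2\,dy
\leq\sum_{k=1}^\infty\rho_k^2\,e(A_k^*)\leq3\frac{M^{n+1}}{\mu^{n-1}}e(\Omega)\,.
\end{align}

(ii) Let $x=p+d(x)\nu(p)\in A_k$.
Set $x_j:=p+t_j\nu(p)$ for $0\leq j\leq k$ and $x_{k+1}:=x$.
Let $\Gamma_j$ be the image under $\Phi$ of the segment from $x_j$ to $x_{j+1}$.
Its length is at most $Mt_j$.
By~\eqref{eq:rho}, its $\rho_j$-separated subsets have at most $2Mt_j/\rho_j$ elements.
By~\eqref{eq:incl2}, its $4\rho_j$-neighbourhood lies in $\Phi(A_j^*\cap B_{2t_j}(x))$, and $\phi_{\Phi(x_0),\rho_0}=0$.
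The choice of $s$ gives
$$t_j\rho_j^{1-n}=C\mu^{1-n}t_j^{-n}\,.$$
We apply Lemma~\ref{lem:chain} to $\Gamma_j$ with $\rho=\rho_j$, where $\rho'=\rho_{j+1}$ for $j<k$ and $\rho'=\rho_k$ for $j=k$.
This yields
$$|\phi_{\Phi(x),\rho_k}|\leq C\left(\frac M{\mu^{n-1}}\right)^{1/2}\sum_{j=0}^kg_j(x)\,,
\quad\text{ where }\quad
g_j^2(x):=\frac{e(A_j^*\cap B_{2t_j}(x))}{t_j^n}\,.$$
By Fubini's theorem and~\eqref{eq:volume},
$$\int_{A_k}g_j^2\,dx=t_j^{-n}\int_{A_j^*}|A_k\cap B_{2t_j}(z)|\,de(z)\leq C2^{j-k}e(A_j^*)$$
for $j\leq k$.
Cauchy--Schwarz implies
$$\Big(\sum_{j=0}^kg_j\Big)^2\leq C\sum_{j=0}^k2^{(k-j)/2}g_j^2\,.$$
Since $|\Phi(E)|\leq M^n|E|$ for all Borel sets $E$, we conclude with~\eqref{eq:overlap} that
\begin{align}\label{eq:part2}
\sum_{k=1}^\infty\int_{\Phi(A_k)}\phi_{y,\rho_k}^2\,dy
&\leq M^n\sum_{k=1}^\infty\int_{A_k}\phi_{\Phi(x),\rho_k}^2\,dx\notag\\
&\leq C\frac{M^{n+1}}{\mu^{n-1}}\sum_{j=0}^\infty\sum_{k=j}^\infty2^{(j-k)/2}e(A_j^*)
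\leq C\frac{M^{n+1}}{\mu^{n-1}}e(\Omega)\,.
\end{align}
The theorem follows from~\eqref{eq:part1} and~\eqref{eq:part2}.
\end{proof}

\section{Persistence of the Liouville property}\label{sec:persistence}

We now combine the two previous sections.

\begin{Thm}\label{thm:persistence}
Let $K$ be a smooth obstacle with the Liouville property.
\begin{enumerate}[(i)]
\item If $\gamma(\alpha,\beta)>0$, then $(t^\alpha,t^\beta)$ is admissible.
\item Let $r\in(0,r_0]$, $M\geq1$ and $\mu^{n-1}>C_0LM^{n+1}$.
Then there exists $\delta>0$ such that $\Phi(K)$ has the Liouville property for every homeomorphism $\Phi$ which satisfies $[\Phi]_1\leq M$,~\eqref{eq:ratio} and $\sup|\Phi-\id|<\delta$.
\end{enumerate}
\end{Thm}

\begin{proof}
In case~(i), let $M\geq1$ be given and choose $r\in(0,r_0]$ so that the constant from Theorem~\ref{thm:holder} satisfies $CLr^\gamma<1$.
In both cases, let $\delta<r/2$ be given by Lemma~\ref{lem:outside}.
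Assume that $\Phi(K)$ does not have the Liouville property, and let $\phi$ be the function from Proposition~\ref{prop:criterion}.
It vanishes on $\Phi(\{d\geq r\})\subset\{d\geq r/2\}$.
Theorem~\ref{thm:holder}, respectively Theorem~\ref{thm:endpoint}, and~\eqref{eq:reverse} yield $\phi\equiv0$, a contradiction.
\end{proof}

If the new boundary is a graph over the old one, no modulus of continuity is needed.

\begin{Prop}\label{prop:graph}
Let $K$ be a smooth obstacle with the Liouville property.
Then there exists $\delta>0$ such that
$$K':=(K\setminus\cU_\delta)\cup\{p+t\nu(p)\,|\,p\in\pa K,\,-\delta\leq t\leq h(p)\}$$
has the Liouville property for every continuous function $h:\pa K\to(-\delta,\delta)$.
\end{Prop}

\begin{proof}
Choose $r\in(0,r_0]$ with $16Lr^2<1$ and let $\delta$ be given by Lemma~\ref{lem:outside}.
Assume that the claim fails for some $h$, and let $\phi$ be as in Proposition~\ref{prop:criterion}.
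Since $\phi(p+r\nu(p))=0$,
$$\int_{h(p)}^r\phi^2(p+t\nu(p))\,dt\leq4r^2\int_{h(p)}^r|\nabla\phi|^2(p+t\nu(p))\,dt$$
for all $p\in\pa K$.
We integrate over $\pa K$ and use the bounds on the Jacobian to get $\int_{\Omega'}\phi^2\,dx\leq16r^2\int_{\Omega'}|\nabla\phi|^2\,dx$.
This contradicts~\eqref{eq:reverse}.
\end{proof}

\section{Blocking by a small flask}\label{sec:blocking}

In this section, $K$ is an arbitrary smooth obstacle.
Like in~\cite{Matano79} and~\cite{BHM09}, we trap the state $0$ behind a thin neck.
The task is to do so with the least possible distortion.

We write $x=(x',x_n)$ and $H:=\{x_n>0\}$.
After a rigid motion, $\Omega$ agrees near the origin with $\{x_n>g(x')\}$, where $g\in C_c^\infty(\R^{n-1})$, $g(0)=0$ and $|\nabla g|\leq1$.
The diffeomorphism $\Theta(x):=(x',x_n+g(x'))$ preserves volume and satisfies $[\Theta]_1,[\Theta^{-1}]_1\leq2$.

By~\eqref{eq:f}, there exists $\sigma\in(0,1)$ with $W(\sigma)>W(0)$.
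Set
$$B:=B_1(-6\mathbf{e}_n)\qquad\text{ and }\qquad Z:=\{|x'|<2\vare,\,-6<x_n\leq0\}\,,$$
where $\vare=\vare(n,f)\in(0,1/10)$ is fixed so that
\begin{align}\label{eq:eps}
\Big(1+\max_{[0,1]}W\Big)|Z|<(W(\sigma)-W(0))|B|\,.
\end{align}

\begin{Lemma}\label{lem:block}
There exists $\ell_0>0$ such that the following holds for $\ell\in(0,\ell_0)$.
Let $\hat\Phi$ be a smooth diffeomorphism of $\R^n$ which is the identity outside $B_{40\ell}$ and satisfies $\hat\Phi(H)=\ell F'$, where $H\cup B\subset F'\subset H\cup Z\cup B$.
Let $\chi:F'\to[0,1]$ be locally Lipschitz with $\chi=0$ on $B$, $\chi=1$ on $H$ and
\begin{align}\label{eq:cap}
2\int_{F'}|\nabla\chi|^2\,dx\leq\ell^2|Z|\,.
\end{align}
Then, for $\Phi:=\Theta\circ\hat\Phi\circ\Theta^{-1}$, the smooth obstacle $\Phi(K)$ does not have the Liouville property.
\end{Lemma}

\begin{proof}
Let $\Omega':=\Phi(\Omega)$ and $D:=\Theta(\ell B)$, and denote the average of $v$ over $D$ by $v_D$.
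For small $\ell_0$, the sets $\Omega'$ and $\Theta(\ell F')$ agree in $\Theta(B_{40\ell})$, and the Poincar\'e inequality on $\ell B$ yields
\begin{align}\label{eq:bulb}
L\int_D(v-v_D)^2\,dx\leq\int_D|\nabla v|^2\,dx\,.
\end{align}
We extend $f$ by $f'(0)u$ for $u<0$ and by $f'(1)(u-1)$ for $u>1$.
Then $|W''|\leq L$, and $W(u)$ is comparable to $(1-u)^2$ on $\R$.
By the direct method,
$$E(v):=\int_{\Omega'}\left(\frac12|\nabla v|^2+W(v)\right)dx$$
has a minimiser $u$ in the class $\{1-v\in H^1(\Omega'),\,v_D\leq\sigma\}$.
The function $\chi(\Theta^{-1}(\,\cdot\,)/\ell)$, extended by $1$ outside $\Theta(B_{40\ell})$, belongs to this class.
By~\eqref{eq:eps} and~\eqref{eq:cap},
$$E(u)\leq W(0)|D|+\Big(1+\max_{[0,1]}W\Big)\ell^n|Z|<W(\sigma)|D|\,.$$
If $v_D=\sigma$, then Taylor's formula and~\eqref{eq:bulb} imply
$$E(v)\geq\int_D\left(\frac12|\nabla v|^2+W(\sigma)+W'(\sigma)(v-\sigma)-\frac L2(v-\sigma)^2\right)dx\geq W(\sigma)|D|\,.$$
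Hence, $u_D<\sigma$, and $u$ satisfies~\eqref{eq:weak} on $\Omega'$ for all $\phi\in H^1(\Omega')$.
Testing with $(-u)_+$ and $(u-1)_+$ shows that $0\leq u\leq1$.
Since $1-u\in L^2(\Omega')$ and $\nabla u$ is bounded outside a large ball, $u(x)\to1$ for $|x|\to\infty$.
Thus, $u$ is a non-constant solution of~\eqref{eq:main}.
\end{proof}

Both counterexamples start from the same flask.
We round off the two edges of $H\cup\{|x'|<\vare,\,-6<x_n\leq0\}\cup B$ and obtain a smooth, rotationally symmetric domain $F$ with $H\cup B\subset F\subset H\cup Z\cup B$ which agrees with $\{|x'|<\vare\}$ for $-4\leq x_n\leq-1$.
Its profile curve is isotopic to that of $H$.
By the isotopy extension theorem, see~\cite[Chapter~8]{Hirsch}, there exists a smooth diffeomorphism $\Psi$ of $\R^n$ which is the identity outside $B_{10}$ and satisfies $\Psi(H)=F$.

Next, we squeeze the neck.
Let $\zeta\in C_c^\infty((-4,-1))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-3,-2]$.
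Let $\xi$ be smooth and non-increasing with $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$.
For $\lambda\in(0,1]$, define
$$S_\lambda(x):=\Big(\big(1-(1-\lambda)\zeta(x_n)\xi(|x'|)\big)x',\,x_n\Big)\,.$$
On each horizontal hyperplane, $S_\lambda$ is a radial map whose derivative is symmetric with eigenvalues at least $\lambda$.
Since $DS_\lambda$ is block triangular and bounded, $S_\lambda$ is a diffeomorphism with
\begin{align}\label{eq:squeeze}
[S_\lambda]_1\leq C\qquad\text{ and }\qquad[S_\lambda^{-1}]_1\leq\frac C\lambda\,,
\end{align}
where $C$ is independent of $\lambda$.
It is the identity outside $B_{10}$.
For $-3\leq x_n\leq-2$, the set $S_\lambda(F)$ agrees with $\{|x'|<\vare\lambda\}$.

\begin{Coex}\label{ex:straight}
Let $\ell>0$ be small and set $\lambda:=\ell^{s-1}$, so that $\lambda^{n-1}=\ell^2$.
Define
$$\hat\Phi(x):=\ell\,S_\lambda(\Psi(x/\ell))\qquad\text{ and }\qquad F':=S_\lambda(F)\,.$$
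The function $\chi(x):=\min\{1,(x_n+3)_+\}$ satisfies
$$2\int_{F'}|\nabla\chi|^2\,dx=2\big|\{|x'|<\vare\lambda,\,-3<x_n<-2\}\big|\leq\lambda^{n-1}|Z|=\ell^2|Z|\,.$$
Lemma~\ref{lem:block} provides smooth diffeomorphisms $\Phi_\ell$ for which $\Phi_\ell(K)$ does not have the Liouville property.
By~\eqref{eq:squeeze}, there exists $M=M(n,f)$ with
\begin{align}\label{eq:straight}
[\Phi_\ell]_1\leq M\,,\qquad[\Phi_\ell^{-1}]_1\leq M\ell^{1-s}
\qquad\text{ and }\qquad\sup_{\R^n}|\Phi_\ell-\id|\leq40\ell\,.
\end{align}
We use the second bound for $|x-y|\leq160\ell$ and the third bound otherwise, and see that~\eqref{eq:ratio} holds with $r=1$ and some $\mu>0$ independent of $\ell$.
Hence, a lower bound on $\mu$ as in Theorem~\ref{thm:persistence}(ii) is necessary.
\end{Coex}

A H\"older map can in addition enlarge the flask and lengthen its neck.
The next example uses both effects.

\begin{Coex}\label{ex:fractal}
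Let $\alpha,\beta\in(0,1]$ with $\gamma(\alpha,\beta)<0$ and set $q:=\min\{1/\alpha,n\}$.
Then
\begin{align}\label{eq:q}
\left(\frac1\beta-\alpha\right)(n-2+q)>2\alpha\,.
\end{align}
For $\alpha\geq1/n$, this is the inequality $\gamma<0$.
For $\alpha<1/n$, it reads $(n-1)/\beta>n\alpha$, which is true as well.
We will construct smooth diffeomorphisms $\Phi_k$ with
\begin{align}\label{eq:fractal}
[\Phi_k]_\alpha+[\Phi_k^{-1}]_\beta\leq C\qquad\text{ and }\qquad\sup_{\R^n}|\Phi_k-\id|\to0
\end{align}
so that $\Phi_k(K)$ does not have the Liouville property.
All constants will be independent of $k$.

\medskip

(i) We first fold a cylinder.
Let $Q:=\{|x'|\leq1,\,|x_n|\leq1\}$.
For large $a>2$, set $b:=a^{1/\alpha}$ and $m:=\lfloor ca^q\rfloor$.
If $c=c(n)>0$ is small, we can choose maps
$$I_i(x):=\left(\frac{x'}2,\frac{x_n}b+c_i\right)\qquad\text{ and }\qquad J_i(x):=\frac xa+z_i\,,\qquad i=1,\dots,m\,,$$
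so that each of the families $\{I_i(Q)\}$ and $\{J_i(Q)\}$ consists of disjoint subsets of the interior of $Q$.
By~\eqref{eq:q}, we can fix $a$ so large that
\begin{align}\label{eq:kappa}
\kappa:=\left(\frac1\beta-\alpha\right)\left(n-2+\frac{\log m}{\log a}\right)-2\alpha>0\,.
\end{align}
There exists a smooth diffeomorphism $G$ of $\R^n$, compactly supported in the interior of $Q$, with $G=J_i\circ I_i^{-1}$ on $I_i(Q)$ for all $i$.
To see this, shrink each $I_i(Q)$ by diagonal affine maps to a tiny homothetic copy of $Q$, translate these copies to the points $z_i$ without collisions, expand them and extend the isotopy.

Set $G_0:=\id$ and define inductively
$$G_{j+1}:=\begin{cases}
J_i\circ G_j\circ I_i^{-1}&\text{ on }I_i(Q)\,,\quad i=1,\dots,m\,,\\
G&\text{ elsewhere}\,.
\end{cases}$$
Each $G_j$ is a smooth diffeomorphism which is compactly supported in the interior of $Q$.
By induction,
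\begin{align}\label{eq:Gj}
[G_j]_1\leq C\left(\frac ba\right)^j,\qquad[G_j^{-1}]_1\leq C\left(\frac a2\right)^j
\qquad\text{ and }\qquad|G_k-G_j|\leq3a^{-j}
\end{align}
for $j\leq k$.
Let $h:=|x-y|\in(0,1]$ and let $j\leq k$ be maximal with $h\leq b^{-j}$.
Then $(b/a)^jh=(b^jh)^{1-\alpha}h^\alpha\leq h^\alpha$.
If $j<k$, then also $a^{-j}\leq ah^\alpha$.
In either case,~\eqref{eq:Gj} yields $|G_k(x)-G_k(y)|\leq Ch^\alpha$, that is,
\begin{align}\label{eq:Gholder}
[G_k]_\alpha\leq C\,.
\end{align}

(ii) We insert this map into the neck.
Let $\iota(x):=\vare x-\frac52\mathbf{e}_n$ and $\lambda:=2^{-k-1}$.
Define
$$P:=\iota\circ G_k\circ\iota^{-1}\circ S_\lambda\circ\Psi\qquad\text{ and }\qquad F':=P(H)\,.$$
Since $\iota(Q)\subset Z\cap\{-3<x_n<-2\}$, we have $H\cup B\subset F'\subset H\cup Z\cup B$.
The map $P$ is the identity outside $B_{10}$.
By~\eqref{eq:squeeze},~\eqref{eq:Gj} and~\eqref{eq:Gholder},
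\begin{align}\label{eq:P}
[P]_\alpha\leq C\qquad\text{ and }\qquad[P^{-1}]_1\leq Ca^k\,.
\end{align}
In $Q$, the set $\iota^{-1}(S_\lambda(F))$ is the tube $\{|x'|<2^{-k-1}\}$.
It runs through the $m^k$ cylinders $I_{i_1}\circ\dots\circ I_{i_k}(Q)$, which have radius $2^{-k}$ and lie over disjoint intervals of the $x_n$-axis.
On each of them, $G_k$ is affine and maps the piece of the tube onto a cylinder with radius $a^{-k}/2$ and length $2a^{-k}$.

Let $\chi_0$ be the continuous function of $x_n$ which vanishes for $x_n\leq-1$, increases linearly by $m^{-k}$ across each of these intervals and is locally constant elsewhere.
Then $\chi:=\chi_0\circ G_k^{-1}\circ\iota^{-1}$ satisfies $\chi=0$ on $B$, $\chi=1$ on $H$ and
\begin{align}\label{eq:chi}
\int_{F'}|\nabla\chi|^2\,dx\leq Cm^k\left(\frac{m^{-k}}{a^{-k}}\right)^2a^{-kn}=Cm^{-k}a^{-k(n-2)}\,.
\end{align}

(iii) Finally, we choose the scales.
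By~\eqref{eq:q}, $1/\beta>\alpha$.
We define $t$ and $\ell$ by
$$t^{1/\beta-\alpha}=a^{-k}\qquad\text{ and }\qquad\ell:=t^\alpha\geq t\,,$$
so that $t,\ell\to0$ for $k\to\infty$.
By~\eqref{eq:kappa}, the right-hand side of~\eqref{eq:chi} equals $Ct^\kappa\ell^2$.
Hence,~\eqref{eq:cap} holds for large $k$.

Let $R(x):=\varrho(|x|)x/|x|$, where $\varrho$ is smooth with $\varrho(\tau)=\ell\tau/t$ for $\tau\leq10t$, $\varrho(\tau)=\tau$ for $\tau\geq40\ell$ and $1/2\leq\varrho'\leq\ell/t$.
The diffeomorphism $\hat\Phi(x):=R(tP(x/t))$ is the identity outside $B_{40\ell}$ and maps $H$ onto $\ell F'$.
By Lemma~\ref{lem:block}, the image of $K$ under $\Phi_k:=\Theta\circ\hat\Phi\circ\Theta^{-1}$ does not have the Liouville property for large $k$.

It remains to verify~\eqref{eq:fractal}.
Since $R$ is linear on $B_{10t}$,
$$\hat\Phi(x)=R(x)+\ell\,(P-\id)\!\left(\frac xt\right)
\quad\text{ and }\quad
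\hat\Phi^{-1}(y)=R^{-1}(y)+t\,(P^{-1}-\id)\!\left(\frac y\ell\right).$$
We estimate increments over a distance $h\leq1$ with~\eqref{eq:P}.
Those of $R-\id$ and of $\ell(P-\id)(\,\cdot\,/t)$ are at most
$$C\ell\min\{1,(h/t)^\alpha\}\leq Ch^\alpha\,.$$
Those of $R^{-1}$ are at most $2h$.
Since $a^k/\ell=t^{-1/\beta}$, those of $t(P^{-1}-\id)(\,\cdot\,/\ell)$ are at most
$$Ct\min\{1,ht^{-1/\beta}\}\leq Ch^\beta\,.$$
Moreover, $|\hat\Phi-\id|\leq80\ell$.
As $\Theta$ is bi-Lipschitz,~\eqref{eq:fractal} follows.
\end{Coex}

\section{Spirallike obstacles}\label{sec:spiral}

The results of Section~\ref{sec:persistence} apply to every smooth obstacle with the Liouville property.
We obtain new obstacles of this kind from the variational identity of Pohozaev~\cite{Pohozaev65} with a general vector field, see Pucci--Serrin~\cite{PS86}.

\begin{Prop}\label{prop:pohozaev}
Let $K$ be a smooth obstacle.
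Let $X\in C^1(\bar\Omega,\R^n)$, where $X$ and $DX$ grow at most polynomially.
Suppose that $\langle X,\nu\rangle\geq0$ on $\pa K$ and that
$$\dive X>0\qquad\text{ and }\qquad DX+DX^T\leq(\dive X)\id\qquad\text{ in }\Omega\,.$$
Then $K$ has the Liouville property for every $f$ satisfying~\eqref{eq:f} and~\eqref{eq:W}.
\end{Prop}

\begin{proof}
Let $u$ be a solution of~\eqref{eq:main}.
Since $K$ is smooth, $u\in C^2(\bar\Omega)$.
By Lemma~\ref{lem:far} and interior estimates, $1-u$ and $\nabla u$ decay exponentially.
Set $\mathcal{E}:=\frac12|\nabla u|^2+W(u)$.
With $\Delta u=W'(u)$, we calculate
$$\dive\big(\mathcal{E}X-\langle X,\nabla u\rangle\nabla u\big)
=\mathcal{E}\dive X-\langle DX\nabla u,\nabla u\rangle\geq W(u)\dive X\,.$$
The divergence theorem and the Neumann condition yield
$$\int_\Omega W(u)\dive X\,dx\leq-\int_{\pa K}\mathcal{E}\langle X,\nu\rangle\,d\mathcal{H}^{n-1}\leq0\,.$$
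By~\eqref{eq:W}, $u\equiv1$.
\end{proof}

\begin{Cor}\label{cor:spiral}
Let $A\in\R^{n\times n}$ with $\tr A>0$ and $A+A^T\leq(\tr A)\id$.
Let $K$ be a smooth obstacle with $\exp(-tA)K\subset K$ for all $t\geq0$.
Then $K$ has the Liouville property.
In particular, this holds if $K$ is spirallike, that is, if $A-\id$ is skew-symmetric.
\end{Cor}

\begin{proof}
The invariance of $K$ implies $\langle Ax,\nu\rangle\geq0$ on $\pa K$.
We apply Proposition~\ref{prop:pohozaev} with $X(x):=Ax$.
\end{proof}

\begin{Rem}
Let $\varrho$ be a smooth, positive, non-constant function on the circle and let $b\in\R$.
The planar obstacle
$$K:=\{0\}\cup\{re^{i(\vartheta+b\log r)}\,|\,0<r\leq\varrho(\vartheta)\}$$
is smooth and spirallike.
For large $|b|$, every line through the origin meets $K$ in a disconnected set.
Then $K$ is neither star-shaped with respect to any point nor convex in any direction.
\end{Rem}

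\section{Optimal regularity}\label{sec:optimal}

We can now answer Bouhours' question.
The first theorem measures the deformation by a single norm.

\begin{Thm}\label{thm:main1}
Let $K$ be a smooth obstacle with the Liouville property and let $\omega$ be a modulus.
Then the following are equivalent.
\begin{enumerate}[(i)]
\item There exists $\delta>0$ such that $\Phi(K)$ has the Liouville property for every homeomorphism $\Phi$ of $\R^n$ with $\Vert\Phi-\id\Vert_\omega<\delta$.
\item The same holds for smooth diffeomorphisms.
\item $\omega(t)=O(t)$ for $t\to0$.
\end{enumerate}
In particular, the Liouville property persists under perturbations which are small in $C^{0,1}$ or in $C^1$, but not under perturbations which are small in $C^{0,\alpha}$ for any $\alpha<1$.
\end{Thm}

\begin{proof}
Assume~(iii).
If $\Vert\Phi-\id\Vert_\omega$ is small, then $[\Phi-\id]_1\leq1/2$, so that $[\Phi]_1,[\Phi^{-1}]_1\leq2$.
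Since $\gamma(1,1)=2$, Theorem~\ref{thm:persistence}(i) yields~(i).
Clearly,~(i) implies~(ii).

Assume that~(iii) fails.
By concavity, $t/\omega(t)$ is non-decreasing and tends to zero for $t\to0$.
By~\eqref{eq:straight}, the maps from Counterexample~\ref{ex:straight} satisfy
$$[\Phi_\ell-\id]_\omega\leq\sup_{0<t\leq1}\frac{\min\{(M+1)t,80\ell\}}{\omega(t)}\leq(M+81)\frac\ell{\omega(\ell)}\to0$$
for $\ell\to0$.
Hence,~(ii) fails.
\end{proof}

\begin{Rem}
Theorem~\ref{thm:main1} also covers parametrisations of the boundary.
If $\psi:\pa K\to\R^n$ is close to the inclusion in $C^{0,1}$, then $\psi-\id$ extends to a map on $\R^n$ with small $C^{0,1}$-norm.
This gives a homeomorphism $\Phi$ as in the theorem with $\Phi=\psi$ on $\pa K$.
Perturbations by graphs are treated in Proposition~\ref{prop:graph}.
\end{Rem}

The second theorem takes the inverse into account and only asks for bounded seminorms, as in~\eqref{eq:class}.

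\begin{Thm}\label{thm:main2}
Let $K$ be a smooth obstacle with the Liouville property.
\begin{enumerate}[(i)]
\item Let $\omega$ be a modulus.
The pair $(t,\omega)$ is admissible if and only if
$$\omega(t)=o\big(t^{\frac{n-1}{n+1}}\big)\qquad\text{ for }t\to0\,.$$
\item Let $\alpha,\beta\in(0,1]$.
The pair $(t^\alpha,t^\beta)$ is admissible if
$$\beta(n\alpha+1)>n-2+\frac1\alpha\,,$$
and it is not admissible if the opposite strict inequality holds.
\end{enumerate}
In both negative cases, the Liouville property is already destroyed by smooth diffeomorphisms which are supported in arbitrarily small balls.
\end{Thm}

\begin{proof}
Claim~(ii) follows from Theorem~\ref{thm:persistence}(i) and Counterexample~\ref{ex:fractal}.

For claim~(i), assume first that $\omega(t)=o(t^{1/s})$.
Let $M\geq1$ and fix $\mu$ with $\mu^{n-1}>C_0LM^{n+1}$.
Choose $r\in(0,r_0]$ so that $Mr\leq1$ and $M\omega(t)\leq(t/\mu)^{1/s}$ for $t\leq Mr$.
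Let $[\Phi]_1,[\Phi^{-1}]_\omega\leq M$ and $|x-y|\leq r$.
Then $t:=|\Phi(x)-\Phi(y)|\leq Mr$ and
$$|x-y|\leq M\omega(t)\leq(t/\mu)^{1/s}\,.$$
This is~\eqref{eq:ratio}, and Theorem~\ref{thm:persistence}(ii) shows that $(t,\omega)$ is admissible.

Assume now that $\omega(t_k)\geq ct_k^{1/s}$ for some $c>0$ and a sequence $t_k\to0$.
We take the maps from Counterexample~\ref{ex:straight} with $\ell:=t_k^{1/s}$.
Let $t:=|x-y|\leq1$.
For $t\leq t_k$, we use~\eqref{eq:straight} and the concavity of $\omega$ to estimate
$$|\Phi_\ell^{-1}(x)-\Phi_\ell^{-1}(y)|\leq M\ell\frac t{t_k}\leq\frac Mc\omega(t_k)\frac t{t_k}\leq\frac Mc\omega(t)\,.$$
For $t\geq t_k$, likewise
$$|\Phi_\ell^{-1}(x)-\Phi_\ell^{-1}(y)|\leq t+80\ell\leq\left(\frac1{\omega(1)}+\frac{80}c\right)\omega(t)\,.$$
Thus, $[\Phi_\ell]_1$ and $[\Phi_\ell^{-1}]_\omega$ stay bounded along the sequence, and $(t,\omega)$ is not admissible.
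\end{proof}

\begin{Cor}\label{cor:bihoelder}
Let $K$ be a smooth obstacle with the Liouville property and let $\alpha_n$ be the unique root in $(0,1)$ of
$$n\alpha^3+\alpha^2-(n-2)\alpha-1=0\,.$$
The Liouville property persists under all homeomorphisms for which
$$\Vert\Phi-\id\Vert_\alpha+\Vert\Phi^{-1}-\id\Vert_\alpha$$
is sufficiently small if $\alpha>\alpha_n$, and it does not if $\alpha<\alpha_n$.
In the plane, $\alpha_2\approx0.657$.
\end{Cor}

\begin{proof}
The function $\alpha\mapsto\gamma(\alpha,\alpha)$ is strictly increasing on $(0,1]$, from $-\infty$ to $2$, and the polynomial above equals $\alpha^2\gamma(\alpha,\alpha)$.
For $\alpha>\alpha_n$, the claim follows from Theorem~\ref{thm:main2}(ii).
For $\alpha<\alpha_n$, we apply Counterexample~\ref{ex:fractal} with both exponents equal to some $\alpha'\in(\alpha,\alpha_n)$.
The maps $\Phi_k-\id$ and $\Phi_k^{-1}-\id$ are bounded in $C^{0,\alpha'}$ and tend to zero uniformly.
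By interpolation, they tend to zero in $C^{0,\alpha}$.
\end{proof}

\end{document}
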